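\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irred}{\mathrm{I}}
\newcommand{\Imax}{\mathrm{I}_{\max}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[An asymptotic formula for irredundant bases]{An asymptotic formula for irredundant bases of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

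\begin{abstract}
We determine, with an error linear in the rank $r$, the greatest length of an irredundant base for every primitive action of a finite simple group of Lie type, apart from the parabolic actions of symplectic and orthogonal groups in characteristic $2$. The length is $O(r)$ for all non-parabolic actions, and the sharp general bound in odd characteristic is $\frac23r^2+O(r)$. In characteristic $2$ we prove the bound $r^2+O(r)$, and we construct examples for which the constant $\frac23$ fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Suppose that a finite group $G$ acts on a set $\Omega$. A sequence $[\omega_1,\dots,\omega_\ell]$ of points is \emph{irredundant} if its pointwise stabilizers form a strictly decreasing chain
\[
G>G_{\omega_1}>G_{\omega_1,\omega_2}>\cdots>G_{\omega_1,\dots,\omega_\ell}.
\]
Equivalently, each $\omega_i$ has a \emph{witness}: an element of $G$ that moves $\omega_i$ and fixes all earlier points. We write $\Irred(G,\Omega)$ for the greatest length of such a sequence. For a faithful action, a longest sequence has trivial stabilizer, and so is an \emph{irredundant base}.

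Gill and Liebeck \cite[Theorem 1]{GL} proved that $\Irred(G,\Omega)\le 174r^8$ for every primitive action of a simple group of Lie type of rank $r$. We replace this bound by an asymptotic formula. Throughout, the rank is that of the ambient algebraic group, primitive actions are faithful, and all implied constants are absolute. We regard $\Omega_{2r+1}(2^f)$ as $\Sp_{2r}(2^f)$.

Let $G$ be classical, with natural module of dimension $n$. By a \emph{$P_k$-action} we mean the action on an orbit of totally singular $k$-subspaces; in the linear case every subspace counts as totally singular. For a simple group of Lie type, set
\[
\delta(G,\Omega)=\begin{cases}
k(n-k) & \text{for a $P_k$-action of a linear or unitary group},\\
k(n-\frac32k) & \text{for a $P_k$-action of a symplectic or orthogonal group},\\
0 & \text{for every other action}.
\end{cases}
\]
Exceptional isomorphisms make this ambiguous only in bounded rank, where any choice will do.

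\begin{thm}\label{t:main}
Let $G$ be a simple group of Lie type of rank $r$ over $\Fq$, acting primitively on $\Omega$. Then
\[
\Irred(G,\Omega)=\delta(G,\Omega)+O(r),
\]
unless $q$ is even and the action is a $P_k$-action of a symplectic or orthogonal group. In that case
\[
\delta(G,\Omega)-O(r)\le \Irred(G,\Omega)\le k(n-k)+n.
\]
\end{thm}

Let $\Imax(G)$ be the maximum of $\Irred(G,\Omega)$ over all primitive actions of $G$.

\begin{cor}\label{c:max}
Let $G$ be a simple classical group of rank $r$ over $\Fq$.
\begin{itemize}
\item[(i)] If $G$ is linear or unitary, then $\Imax(G)=\frac14r^2+O(r)$. If $n$ exceeds an absolute constant and $q-1$ does not divide $n$, then $\Imax(\PSL_n(q))=\lfloor n^2/4\rfloor+n$.
\item[(ii)] If $G$ is symplectic or orthogonal and $q$ is odd, then $\Imax(G)=\frac23r^2+O(r)$.
\item[(iii)] In all cases, $\Imax(G)\le r^2+2r$ once $r$ exceeds an absolute constant.
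\end{itemize}
\end{cor}

One might expect the bound $\frac23r^2+O(r)$ to hold in every characteristic. This is false, so the exception in Theorem~\ref{t:main} is necessary.

\begin{thm}\label{t:two}
If $G$ is a simple symplectic or orthogonal group of rank $r$ over $\Fq$, with $q\ge4$ even, then $\Imax(G)\ge\left(\frac23+\frac1{144}\right)r^2-O(r)$.
\end{thm}

The upper bounds extend to almost simple groups. Write $\pi(f)$ for the number of prime factors of $f$, with multiplicity.

\begin{cor}\label{c:as}
Let $G$ be an almost simple group acting primitively on $\Omega$, whose socle $S$ is of Lie type of rank $r$ over $\mathbb{F}_{p^f}$. Then
\[
\Irred(G,\Omega)\le cr^2+O(r)+\pi(f)
\]
with $c=1$. One can take $c=\frac23$ if $p$ is odd, and $c=0$ if the point stabilizers in $S$ are not parabolic.
\end{cor}

The height of an action and the size of any minimal base are at most $\Irred(G,\Omega)$, and the relational complexity is at most $\Irred(G,\Omega)+1$ (see \cite{GLS}). Our upper bounds therefore apply to these invariants too.

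The principal ingredient in these results is the following linear bound.

\begin{thm}\label{t:lin}
There are absolute constants $n_0$ and $C$ with the following property. Let $G$ be an almost simple group with classical socle $S$ of dimension $n\ge n_0$, acting primitively on $\Omega$ with point stabilizer $M$. If $M\cap S$ is not parabolic, then $\Irred(S,\Omega)\le Cn$.
\end{thm}

\subsection{Context for Theorem~\ref{t:main}, and what remains open}
To our knowledge, $174r^8$ is the best published bound in terms of the rank alone. Its analogue for almost simple groups is $177r^8+\pi(f)$, and the term $\pi(f)$ is needed \cite[Corollary 3 and Example 5.1]{GL}. Harper \cite{Har} showed that, for minimal bases, only the distinct prime factors of $f$ need be counted.

Gill and Liebeck suggested that the true order of growth is $r^2$. Theorem~\ref{t:main} confirms this, and shows that only parabolic actions give more than linear growth. In particular $\Irred(G,\Omega)=O(r)$ for the non-standard actions of simple groups of Lie type, which are the actions in the Cameron--Kantor conjecture. That order is optimal by \cite[Lemma 6.1]{GL}.

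For parabolic actions the closest earlier result is due to Kelsey and Roney-Dougal \cite[Theorem 3.1]{KRD}. For $\PGL_n(q)$ on $k$-subspaces, with $q>2$, they proved
\[
k(n-k)+n\le \Irred(\PGL_n(q),\Omega)\le (k+1)n-2k+1.
\]
Proposition~\ref{p:gl} shows that their lower bound is the exact value.

We do not determine the leading constant for symplectic and orthogonal groups in characteristic $2$. Our bounds for it are $\frac{97}{144}$ and $1$ when $q\ge4$, and $\frac23$ and $1$ when $q=2$. We also do not compute the implied constants. In bounded rank, and hence for the exceptional groups, we simply appeal to \cite{GL}.

\subsection{Methods and the plan of the paper}
In \S\ref{s:poly} we bound chains of subgroups by counting polynomial functions. This takes over the role played by B\'ezout's theorem in \cite{GL}. Evaluating at vectors and covectors in general position reduces the number of variables from $n^2$ to $4n$; Kionke and Schesler \cite{KS} use such an evaluation for commutators.

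Theorem~\ref{t:lin} is proved in \S\ref{s:lin}, and Theorem~\ref{t:main} and Corollary~\ref{c:max} in \S\ref{s:main}. There we follow \cite{KRD} in passing to algebras of matrices and in building examples from coordinate subspaces. The upper bounds use a general position argument in the spirit of Lov\'asz \cite{Lov}. We obtain Corollary~\ref{c:as} in \S\ref{s:as}, and \S\ref{s:two} contains the examples that prove Theorem~\ref{t:two}.

\section{Chains of subgroups defined by polynomials}\label{s:poly}

Let $X$ be a finite group and $K$ an algebraically closed field. Let $\cF$ be a vector space of functions $X\to K$ that contains the constants and is invariant under left translation. Write $\cF^m$ for the span of the products of $m$ members of $\cF$, with $\cF^0=K$. A subgroup is \emph{$\cF$-closed} if it is the common zero set of a subset of $\cF$.

\begin{lem}\label{l:poly}
If $X=X_0>X_1>\cdots>X_\ell$ is a chain of $\cF$-closed subgroups, then $\dim\cF^\ell\ge2^\ell$.
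\end{lem}

\begin{proof}
Let $d_i$ be the dimension of the restriction of $\cF^{\ell-i}$ to $X_i$. As $d_\ell=1$, it suffices to prove that $d_{i-1}\ge2d_i$. Since $K$ is infinite and $X$ is finite, some $f\in\cF$ has zero set exactly $X_i$. Choose $g\in X_{i-1}\setminus X_i$.

Consider the restriction map from $\cF^{\ell-i+1}|_{X_{i-1}}$ to functions on $X_i$. Its image has dimension at least $d_i$. Its kernel contains $f\cF^{\ell-i}|_{X_{i-1}}$. The function $f$ has no zero on $gX_i$, and $\cF^{\ell-i}|_{gX_i}$ has dimension $d_i$ by translation invariance. So the kernel also has dimension at least $d_i$.
\end{proof}

We shall combine this with the implication
\begin{equation}\label{e:25}
2^\ell\le\binom{\ell+m}{m}^4\quad\Longrightarrow\quad \ell<25m .
\end{equation}
To see this, put $x=\ell/m$. The hypothesis gives $x\le4\log_2(e(x+1))$, which fails for $x\ge25$.

Now let $\ov V=K^n$ and $\cE=\End(\ov V)$. The group $\GL(\ov V)$ acts by conjugation on $\cE$, and hence on $\cE\otimes\cE$.

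\begin{lem}\label{l:tensor}
Let $X=X_0>X_1>\cdots>X_\ell$ be finite subgroups of $\GL(\ov V)$, each of which is the pointwise stabilizer in $X$ of a subset of $\cE\otimes\cE$. Then $\ell<25n$.
\end{lem}

\begin{proof}
Regard tensors as multilinear functions on $\ov V\times\ov V^*\times\ov V\times\ov V^*$. For each $i$ and each $g\in X\setminus X_i$, choose a tensor $\tau_{i,g}$ that is fixed by $X_i$ and moved by $g$. The finitely many polynomials $\tau_{i,g}(gz)-\tau_{i,g}(z)$ in $z$ are non-zero, so there is a point $z_0$ at which none of them vanishes.

Let $\cF$ consist of the functions $x\mapsto P(xz_0)$ on $X$, where $P$ is a polynomial of degree at most $1$ in each of the four sets of $n$ variables. This space contains the constants and is invariant under left translation. Moreover $X_i$ is the common zero set of the functions $x\mapsto\tau_{i,g}(xz_0)-\tau_{i,g}(z_0)$. Since $\dim\cF^\ell\le\binom{\ell+n}{n}^4$, the result follows from Lemma~\ref{l:poly} and \eqref{e:25}.
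\end{proof}

\section{Proof of Theorem~\ref{t:lin}}\label{s:lin}

Let $V$ be the natural module for $S$, in characteristic $p$. Put $K=\ov{\mathbb F}_p$, $\ov V=V\otimes K$, $\cE=\End(\ov V)$ and $H=M\cap S$. We assume that $n$ is large, and pass freely between subgroups of $\PGL(V)$ and their preimages in $\GL(V)$.

\begin{lem}\label{l:small}
An $S$-invariant subspace $Z$ of $\cE$ with $\dim Z<\binom n2-2$ consists of scalars.
\end{lem}

\begin{proof}
The non-trivial composition factors of $\cE$ have dimension at least $\binom n2-2$, apart from a Frobenius twist of $\ov V$ when $p=2$ and $S$ is symplectic or orthogonal (see \cite[Table 2]{Lub} for the dimensions). If all composition factors of $Z$ are trivial, then $S$ acts trivially on $Z$ and Schur's lemma applies.

In the remaining case we restrict to $\Omega_n^+(q)$ if $S$ is symplectic, and so assume that $S$ is orthogonal. Let $N,N'\le V$ be perpendicular anisotropic planes, with orthogonal projections $\rho,\rho'$. Let $z,z'\in S$ generate $\Omega(N),\Omega(N')$, which have odd order $q+1$. The operator $(z-1)(z'-1)$ kills every composition factor of $Z$, so by Maschke's theorem it kills $Z$. It is invertible on the summand $\rho\cE\rho'$ of $\cE$. Hence $\rho a\rho'=0$ for all $a\in Z$, and likewise $\rho'a\rho=0$.

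For fixed $N$, the planes $N'$ span $N^\perp$. So $a$ stabilizes the $K$-spans of $N$ and $N^\perp$, for every anisotropic plane $N$. Each of the $q+1$ one-dimensional subspaces of $N$ lies in a second anisotropic plane, so consists of eigenvectors of $a$. Thus $a$ is scalar on $N$, and commutes with $z$. The conjugates of $z$ generate $S$, so $a$ is scalar.
\end{proof}

\begin{lem}\label{l:closed}
\begin{itemize}
\item[(i)] If $H$ fixes an element of $\cE\otimes\cE$ that $S$ does not fix, then $\Irred(S,\Omega)<25n$.
\item[(ii)] If $H$ stabilizes a subspace of $\cE$ that $S$ does not stabilize, then $H$ is an intersection of stabilizers in $S$ of subspaces of $\cE$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), let $H^*$ be the subgroup of $S$ that fixes all $H$-fixed tensors. In (ii), let it be the subgroup that stabilizes all $H$-invariant subspaces. Then $H\le H^*<S$.

As $n>8$, each automorphism of $S$ is induced by a semilinear map of $V$, possibly composed with the inverse-transpose map. It is therefore induced by a semilinear bijection of $\cE$, and it follows that $M$ normalizes $H^*$. Since $MH^*\cap S=H^*\ne S$, the maximality of $M$ gives $H^*=H$. This proves (ii), and (i) follows from Lemma~\ref{l:tensor}.
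\end{proof}

By Aschbacher's theorem \cite{Asch}, in the form \cite[Theorem 1.2.1]{KL}, the subgroup $M$ lies in one of the geometric classes $\cC_1,\dots,\cC_8$ or in the class $\cS$.

\subsection{The classes $\cC_1$, $\cC_2$, $\cC_3$, $\cC_4$ and $\cC_7$}
Suppose first that $S$ is orthogonal, $p=2$ and $\Omega$ consists of non-singular $1$-spaces. An isometry that fixes such a space fixes it pointwise. So the members of an irredundant sequence are linearly independent, and $\Irred(S,\Omega)\le n$.

In the other non-parabolic cases in $\cC_1$, and in $\cC_2$ and $\cC_3$, the group $H$ permutes the summands of a non-trivial direct sum decomposition of $\ov V$. If $\varepsilon_i$ are the corresponding projections, then $H$ fixes $\tau=\sum\varepsilon_i\otimes\varepsilon_i$.

In $\cC_4$ and $\cC_7$ we have $\ov V=V_1\otimes\cdots\otimes V_t$ with $t\ge2$ and $\dim V_i\ge2$, and $H$ permutes the subalgebras $\End(V_i)$ of $\cE$. If $e_{ab}$ are matrix units for $\End(V_i)$, then $\tau_i=\sum_{a,b}e_{ab}\otimes e_{ba}$ does not depend on their choice. So $H$ fixes the sum $\tau$ of those $\tau_i$ for which $\dim V_i$ is least.

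In each case, an element that fixes $\tau$ stabilizes the subspace $\{(1\otimes\xi)\tau:\xi\in\cE^*\}$ of $\cE$. This subspace has dimension at most $2n$, and contains a non-scalar projection or an off-diagonal matrix unit. By Lemma~\ref{l:small}, $S$ does not fix $\tau$. Hence $\Irred(S,\Omega)<25n$ by Lemma~\ref{l:closed}(i).

\subsection{The classes $\cC_5$, $\cC_6$ and $\cC_8$}
Suppose that $S=\Sp_n(q)$ with $q$ even, and that $\Omega$ consists of quadratic forms. Any two of these differ by the square of a linear functional. After one form has been fixed, fixing another amounts to fixing a functional, so $\Irred(S,\Omega)\le n+1$ (see also \cite[Lemma 6.11]{GLS}).

In the other cases in $\cC_5$ and $\cC_8$, the group $H$ is the stabilizer, up to scalars, of a subfield structure or of a non-degenerate reflexive form. Thus $H=S\cap C_{\PGL(V)}(\sigma)$ for some automorphism $\sigma$ of $\PGL(V)$. As in \cite[Lemma 4.4]{GL}, for $x\in S$ we have
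\[
H\cap H^x=C_H(y),\qquad\text{where } y=\sigma^{-1}\sigma^x\in\PGL(V).
\]
If $\hat y$ is a matrix representing $y$, then $C_H(y)$ is the stabilizer in $H$ of $\hat y\otimes\hat y^{-1}$. Lemma~\ref{l:tensor}, applied to $H$, gives $\Irred(S,\Omega)\le25n$.

In $\cC_6$ we have $n=s^m$ with $s$ prime, and $|H|\le n^2|\Sp_{2m}(s)|$. Hence $\Irred(S,\Omega)\le1+\log_2|H|=O(\log^2n)$.

\subsection{The class $\cS$}
Here $H$ is almost simple with socle $T\ne S$, and a cover of $T$ is irreducible on $\ov V$. As $n$ is large, $T$ is not sporadic. If $T=A_m$, then $m\le n+2$ by \cite[Proposition 5.3.7]{KL}. Subgroup chains in $S_m$ have length less than $3m/2$ by \cite{CST}, so we are done. If $T$ is of Lie type in characteristic other than $p$, then the bounds of Landazuri and Seitz \cite{LS} give $\log|H|=O(\log^2n)$, and again we are done.

So let $T$ be of Lie type of rank $s$ over $\mathbb F_{p^e}$. Write $T=Y^F/Z(Y^F)$, where $Y$ is a simply connected simple algebraic group and $F$ is a Steinberg endomorphism. Put $d=\dim Y\le4s^2$. By Steinberg's theorems \cite{St}, $\ov V$ is the restriction of a $Y$-module
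\[
L(\lambda_1)^{(p^{e_1})}\otimes\cdots\otimes L(\lambda_t)^{(p^{e_t})},\qquad 0\le e_1<\cdots<e_t<e,
\]
where the $\lambda_i$ are non-zero $p$-restricted weights. For Suzuki and Ree groups we take them to be supported on the short simple roots. The expression is then unique, and $t\le\log_2n$.

The group $H/T\le\mathrm{Out}(T)$ fixes the isomorphism class of $\ov V$. The field automorphisms form a subgroup of index $O(s)$ in $\mathrm{Out}(T)$. They act on the exponents by translation modulo $e$, with kernel of order at most $3$, and at most $t$ translations preserve $\{e_1,\dots,e_t\}$. Therefore
\begin{equation}\label{e:out}
|H:T|=O(st).
\end{equation}

We claim that one of the following holds:
\begin{itemize}
\item[(a)] $s\le11$ or $n>s^3/8$;
\item[(b)] $n\ge s^2/2$, and $\ov V$ is a section of $N_1\otimes N_2$ for $Y$-modules $N_1,N_2$ of dimension $m\le2s+1$.
\end{itemize}
Suppose that (a) fails. Then $Y$ is classical, with natural module $N$ say, and $\dim L(\lambda_i)\le s^3/8$. By \cite[Theorem 5.1]{Lub}, each $L(\lambda_i)$ is $N$, $N^*$, or a composition factor of dimension at least $s^2/2$ in a tensor product of two of these. As $n\le s^3/8$, either (b) holds or $\ov V$ is a twist of $N$ or $N^*$. In the latter case, the conditions on subfields and invariant forms in the definition of $\cS$ \cite[\S1.2]{KL} force $T=S$. This proves the claim. In particular $s=O(\sqrt n)$.

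The Lie algebra of the image of $Y$ in $\GL(\ov V)$ is a $T$-invariant subspace of $\cE$ of dimension $d\ge3$. By \eqref{e:out}, the sum of its $H$-conjugates has dimension $O(n^{3/2}\log n)$. This sum is not $S$-invariant, by Lemma~\ref{l:small}. So Lemma~\ref{l:closed}(ii) shows that each term in a stabilizer chain is an intersection of stabilizers of subspaces of $\cE$.

Consider such a chain, starting at $H$. Each step changes the image in $H/T$ or the intersection with $T$. By \eqref{e:out} there are $O(\log n)$ steps of the first kind. Let $\ell$ be the number of the second kind, and let $\cF$ be the space of matrix coefficients of $T$ on $\cE$. The intersections with $T$ are $\cF$-closed, so $2^\ell\le\dim\cF^\ell$ by Lemma~\ref{l:poly}. It remains to deduce that $\ell=O(n)$.

In case (b), $\cE$ is a section of $N_1\otimes N_2\otimes N_1^*\otimes N_2^*$. The members of $\cF$ are therefore multilinear in four $m\times m$ matrices, and $\dim\cF^\ell\le\binom{\ell+m^2}{m^2}^4$. By \eqref{e:25}, $\ell<25m^2=O(n)$.

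In case (a), let $\cF_i$ be the space of matrix coefficients of $Y$ on $\End(L(\lambda_i))$, so that $\dim\cF^\ell\le\prod_i\dim\cF_i^\ell$. Since $\lambda_i$ is restricted, the $\alpha$-string through the highest weight shows that $\langle\lambda_i,\alpha^\vee\rangle<n$ for each simple root $\alpha$. Every coroot has height at most $6s$. Hence $|\langle\mu,\alpha^\vee\rangle|\le12sn$ for all roots $\alpha$ and all weights $\mu$ of $\End(L(\lambda_i))$.

The big cell of $Y$ is dense, and has $d$ coordinates, given by the root subgroups and the simple coroots. In these coordinates each member of $\cF_i$ is a Laurent polynomial whose exponents have absolute value at most $12sn$. Thus
\[
2^\ell\le(24sn\ell+1)^{td}.
\]
As $td=O(n^{2/3}\log n)$, we obtain $\ell=O(n^{2/3}\log^2n)$. Theorem~\ref{t:lin} follows. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We now treat the $P_k$-actions. We keep the notation $V$, $K$, $\ov V$, $\cE$, and identify subspaces of $V$ with their $K$-spans.

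\subsection{An upper bound for all $P_k$-actions}
Write $U^\circ\le\ov V^*$ for the annihilator of $U\le\ov V$. Since $K$ is infinite, finitely many subspaces of equal dimension always have a common complement.

\begin{lem}\label{l:gp}
Let $U_1,\dots,U_\ell$ be $k$-subspaces of $\ov V$, where $0<k<n$. Suppose that each $a_i\in\cE$ stabilizes $U_1,\dots,U_{i-1}$ but not $U_i$. Let $W$ be a common complement to the $U_i$, and $W'$ a common complement to the $U_i^\circ$. Then there are subspaces $P\supset W$ and $Q\supset W'$, of dimensions $n-k+1$ and $k+1$, such that the bilinear forms
\[
P\times Q\to K,\qquad (v,\psi)\mapsto\psi(av)\qquad(a=1,a_1,\dots,a_\ell)
\]
are linearly independent.
\end{lem}

\begin{proof}
For $u\in\ov V$ and $\phi\in\ov V^*$, let $u_i\in U_i$ and $\phi_i\in U_i^\circ$ be their projections along $W$ and $W'$. Each $\phi_i(a_iu_i)$ is a non-zero bilinear function of $(u,\phi)$. Choose $u\notin W$ and $\phi\notin W'$ so that none of these functions vanishes. Put $P=W+\langle u\rangle$ and $Q=W'+\langle\phi\rangle$.

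Then $(u_j,\phi_j)\in P\times Q$ for all $j$. We have $\phi_j(u_j)=0$, and $\phi_j(a_iu_j)=0$ for $i>j$. Evaluating a linear relation at $(u_1,\phi_1),(u_2,\phi_2),\dots$ in turn shows that the coefficients of $a_1,a_2,\dots$ vanish. Finally, the form given by $a=1$ is non-zero, because $\dim P+\dim Q>n$.
\end{proof}

Taking the $a_i$ to be witnesses gives $\ell+1\le(n-k+1)(k+1)$, which is the following bound.

\begin{prop}\label{p:gl}
For any subgroup of $\GL(V)$, an irredundant sequence of $k$-subspaces has length at most $k(n-k)+n$.
\end{prop}

\subsection{Symplectic and orthogonal groups in odd characteristic}
Suppose that $p$ is odd and that $V$ has a non-degenerate symmetric or alternating form $(\,,)$. Let $*$ be the adjoint involution on $\cE$, and call $a$ \emph{skew} if $a^*=-a$. For a unital $*$-subalgebra $\cA$ of $\cE$, let $\nu(\cA)$ be the largest number of pairwise orthogonal non-zero self-adjoint idempotents in $\cA$ with sum $1$. Then $1\le\nu(\cA)\le n$.

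\begin{lem}\label{l:star}
Let $\cB\subseteq\cA$ be unital $*$-subalgebras of $\cE$. Suppose that $\nu(\cB)=\nu(\cA)$ and that $\cB$ contains all skew elements of $\cA$. Then $\cB$ contains every $g\in\cA$ with $gg^*=1$.
\end{lem}

\begin{proof}
Choose idempotents $\varepsilon_1,\dots,\varepsilon_\nu\in\cB$ that attain the maximum, and put $\cA_{ij}=\varepsilon_i\cA\varepsilon_j$. If $i\ne j$ and $x\in\cA_{ij}$, then $x=\varepsilon_i(x-x^*)\varepsilon_j\in\cB$. It therefore suffices to fix $i$ and show that $a=\varepsilon_ig\varepsilon_i$ lies in $\cB$.

The space $J=\sum_{j\ne i}\cA_{ij}\cA_{ji}$ is a $*$-ideal of $\cA_{ii}$ contained in $\cB$, and we may assume that it is proper. Use bars for images in $\cA_{ii}/J$. From $gg^*=1$ we get $\bar a^*=\bar a^{-1}$.

A self-adjoint element of $\cA_{ii}$ has just one eigenvalue on $\varepsilon_i\ov V$. Otherwise its spectral idempotents would split $\varepsilon_i$, contrary to $\nu=\nu(\cA)$. So $\bar a+\bar a^{-1}$ has just one eigenvalue, and $1$ and $-1$ are not both eigenvalues of $\bar a$. Replacing $g$ by $-g$ if necessary, we can form
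\[
c=(1-\bar a)(1+\bar a)^{-1}.
\]
This element is skew. It lifts to a skew element of $\cA_{ii}$, and so lies in the image of $\cB\cap\cA_{ii}$. Since $\bar a=(1-c)(1+c)^{-1}$ is a polynomial in $c$, and $J\subseteq\cB$, we conclude that $a\in\cB$.
\end{proof}

\begin{prop}\label{p:odd}
For any group of isometries of $V$, an irredundant sequence of totally singular $k$-subspaces has length at most $k(n-\frac32k)+3n$.
\end{prop}

\begin{proof}
Let $U_1,\dots,U_\ell$ be the sequence. Let $\cA_i$ consist of those $a\in\cE$ for which both $a$ and $a^*$ stabilize $U_1,\dots,U_i$. A witness for $U_i$ lies in $\cA_{i-1}\setminus\cA_i$. There are at most $n-1$ indices $i$ with $\nu(\cA_i)<\nu(\cA_{i-1})$. For each of the others, Lemma~\ref{l:star} gives a skew element $a_i$ that stabilizes $U_1,\dots,U_{i-1}$ but not $U_i$. We apply Lemma~\ref{l:gp} to this subsequence.

Identify $\ov V^*$ with $\ov V$, so that $U_i^\circ=U_i^\perp$, and choose $W$. Since $U_i\le U_i^\perp$, we have $W+U_i^\perp=\ov V$, and so $W'$ can be chosen inside $W$. The forms $(a_ix,y)$ on $W'\times W'$ are either all symmetric or all alternating. This imposes at least $\binom k2$ independent linear conditions on a bilinear form on $P\times Q$. Hence
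\[
\ell\le(n-1)+(n-k+1)(k+1)-\binom k2=k\left(n-\tfrac32k\right)+2n+\tfrac12k.\qedhere
\]
\end{proof}

\subsection{Lower bounds}\label{s:lower}
The characteristic is again arbitrary.

\begin{prop}\label{p:lower}
Every $P_k$-action of a simple classical group $G$ satisfies $\Irred(G,\Omega)\ge\delta(G,\Omega)-2n$. If $G=\PSL_n(q)$ and $q-1$ does not divide $n$, then $\Irred(G,\Omega)=k(n-k)+n$.
\end{prop}

\begin{proof}
For $\PSL_n(q)$ we use the construction of \cite{KRD}, with witnesses of determinant $1$. Let $e_1,\dots,e_n$ be a basis. Begin with $\langle e_1,\dots,e_k\rangle$. Then, for all $i\le k<j$, list the subspace obtained from it by replacing $e_i$ with $e_j$. The transvection $e_j\mapsto e_j+e_i$ is a witness for this subspace. We now have $k(n-k)+1$ terms.

If $q-1$ does not divide $n$, choose $\zeta\in\Fq^*$ with $\zeta^n\ne1$. For $j=2,\dots,n$, append a $k$-space spanned by $e_{j-1}+e_j$ and $k-1$ of the other $n-2$ basis vectors. For $j<n$, a witness is the diagonal matrix with $\zeta$ in place $j$, $\zeta^{-1}$ in place $n$ and $1$ elsewhere. For $j=n$, take $\mathrm{diag}(\zeta,\dots,\zeta,\zeta^{1-n})$. This attains the bound of Proposition~\ref{p:gl}.

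Now suppose that $G$ preserves a form of Witt index $w$, so that $2w\ge n-2$. Take mutually perpendicular hyperbolic pairs $e_i,f_i$ for $1\le i\le w$, and write $e_i'=f_i$ and $f_i'=e_i$. Put
\[
D=\{e_1,\dots,e_k\},\qquad N=\{e_j,f_j:k<j\le w\},
\]
with notation chosen so that $\langle D\rangle\in\Omega$. A \emph{mixed pair} is a set $\{u,v\}$ with $u\in D$ and $v\in N$. A \emph{pure pair} is a $2$-subset of $D$. To a pair of either kind we attach the root group $R_{u,v}$, consisting of the maps
\[
x\mapsto x+(x,\lambda u)v-\eta(x,v)\lambda u .
\]
Here $\lambda$ runs over the field of $V$, and $\eta=-1$ in the symplectic case and $\eta=1$ otherwise. Let $J$ be a set of vectors from among the $e_i$ and $f_i$. A non-trivial element of $R_{u,v}$ moves $\langle J\rangle$ if and only if
\begin{equation}\label{e:move}
(u'\in J\text{ and }v\notin J)\quad\text{or}\quad(v'\in J\text{ and }u\notin J).
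\end{equation}
In this case we say that the pair moves $\langle J\rangle$.

For each mixed pair $\{u,v\}$, with $u\in D$, list the subspace
\begin{equation}\label{e:mixed}
\langle (D\setminus\{u\})\cup\{v'\}\rangle .
\end{equation}
It is moved by this pair and by no other pair. Next, for each pure pair $\{u,v\}$, list $\langle(D\setminus\{u,v\})\cup\{u',v'\}\rangle$. It is moved by this pair and by no other pure pair. All these subspaces lie in $\Omega$; for $\mathrm P\Omega_{2k}^+(q)$ this is because they meet $\langle D\rangle$ in codimension $2$. We obtain an irredundant sequence of length
\[
2k(w-k)+\binom k2\ge k\left(n-\tfrac32k\right)-\tfrac52k,
\]
which settles the symplectic and orthogonal cases.

In the unitary case we keep only the subspaces \eqref{e:mixed}. They are fixed by the group $Z$ of isometries that act trivially on $\langle D\rangle^\perp$. The map sending $g$ to the form $(gx,y)$ identifies $Z$ with the additive group of skew-Hermitian forms on $\langle f_1,\dots,f_k\rangle$, so $|Z|=q^{k^2}$. For $0\ne v\in\langle f_1,\dots,f_k\rangle$, the stabilizer in $Z$ of $\langle v\rangle+(\langle D\rangle\cap v^\perp)$ is $\{g:(gv,v)=0\}$, which has index $q$. These stabilizers intersect trivially, so we can append $k^2$ further terms. The total length is $2k(w-k)+k^2\ge k(n-k)-2k$.
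\end{proof}

\subsection{Completion of the proof}
In bounded rank, the estimates involving $O(r)$ follow from \cite[Theorem 1]{GL}. So we may take $G$ to be classical of large dimension. Theorem~\ref{t:lin} covers the non-parabolic actions. The other primitive actions are $P_k$-actions, and Propositions~\ref{p:gl}, \ref{p:odd} and \ref{p:lower} cover these. This proves Theorem~\ref{t:main}.

For Corollary~\ref{c:max} we maximize over $k$. The function $k(n-k)$ is greatest at $k=\lfloor n/2\rfloor$. The function $k(n-\frac32k)$ is at most $n^2/6$, and equals $n^2/6+O(1)$ at $k=\lfloor n/3\rfloor$. For large $n$ the corresponding actions are primitive. Since $n=r+1$ for linear and unitary groups, and $n\in\{2r,2r+1\}$ otherwise, we obtain the asymptotic formulae in (i) and (ii). The exact value in (i) follows from Proposition~\ref{p:lower} and Theorem~\ref{t:lin}. In the remaining case of (iii) we have $n=2r$, and $k(n-k)+n\le r^2+2r$. \qed

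\section{Almost simple groups: proof of Corollary~\ref{c:as}}\label{s:as}

In bounded rank the result follows from \cite[Corollary 3]{GL}, so assume that $S$ is classical of large dimension. Each step in a stabilizer chain for $G$ changes the intersection with $S$ or the image in $G/S$. Since $|\mathrm{Out}(S)|$ is $f$ times an integer of size $O(r)$, we have
\[
\Irred(G,\Omega)\le\Irred(S,\Omega)+\pi(f)+O(\log r).
\]
If the point stabilizers in $S$ are not parabolic, we apply Theorem~\ref{t:lin}. If $\Omega$ is an $S$-orbit of totally singular subspaces, we apply Propositions~\ref{p:gl} and \ref{p:odd}.

Otherwise $S=\PSL_n(q)$, and $\Omega$ consists of flags $U<W$ with $\dim U=k$ and $\dim W=n-k$. A witness for a flag moves $U$ or $W$. Two applications of Proposition~\ref{p:gl} give $\Irred(S,\Omega)\le2k(n-k)+2n\le\frac12r^2+O(r)$. \qed

\section{Theorem~\ref{t:main} in characteristic two}\label{s:two}

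Let $G$ be a simple symplectic or orthogonal group over $\Fq$, with $q\ge4$ even, and keep the notation of \S\ref{s:lower}. The sequence constructed there has one term for each pair. We now find quadratically many extra terms. The reason they exist is that the equation $t^2=t$ defines a subgroup of $(\Fq,+)$, and this equation can be imposed by fixing subspaces.

\begin{prop}\label{p:two}
If $h\ge1$ is an integer and $8h\le k\le w-4h$, then the $P_k$-action of $G$ satisfies
\[
\Irred(G,\Omega)\ge2k(w-k)+\binom k2+h^2.
\]
\end{prop}

Theorem~\ref{t:two} follows on taking $h=\lfloor w/12\rfloor$ and $k=8h$. The action is then primitive, $w\ge r-1$, and the right-hand side is at least $97h^2-4h$. We prove the proposition in three steps.

\subsection{Descending to a unipotent subgroup}
Take three index sets $A=\{1,\dots,h\}$, $B=\{2,\dots,2h\}$ and $C=\{1,\dots,h\}$, regarded as disjoint. Call the elements of $A\times B$, $B\times C$ and $A\times C$ \emph{positions}. Let $R$ be the group of block unitriangular matrices over $\Fq$, indexed by $A\sqcup B\sqcup C$, with arbitrary entries at the positions.

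Choose disjoint $h$-subsets $A_1,A_2,C_1,C_2$ of $D$, with union $\Lambda$. Choose also disjoint $(2h-1)$-subsets $B_1,B_2$ of $\{e_{k+1},\dots,e_{w-1}\}$. For $i=1,2$, the totally singular spaces
\[
M_i=\langle A_i\cup B_i\cup C_i'\rangle,\qquad M_i^*=\langle A_i'\cup B_i'\cup C_i\rangle
\]
are dual under the form. Let the $i$th factor of $Y=R\times R$ act naturally on $M_i$, dually on $M_i^*$, and trivially on $(M_i+M_i^*)^\perp$. This embeds $Y$ in $G$. Each position in each factor corresponds to a root group $R_{u,v}$, where $(u,v)$ lies in $A_i\times B_i'$, $C_i\times B_i$ or $A_i\times C_i$. We call these sets $\{u,v\}$ the \emph{$Y$-pairs}.

\begin{lem}\label{l:descend}
There is an irredundant sequence in $\Omega$, fixed pointwise by $Y$, with one term for each mixed or pure pair that is not a $Y$-pair.
\end{lem}

\begin{proof}
We list these pairs in three batches. For each pair we give a subspace that it moves, and that is moved by no later pair and no $Y$-pair. All verifications use \eqref{e:move}.

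The first batch consists of the mixed pairs, for which we use \eqref{e:mixed}.

The second consists of the pure pairs $\{u,v\}$ with $u\notin\Lambda$. Use the span of $(D\setminus\{u,v\})\cup\{u',e_w\}$. Any other pair that moves it is a mixed pair containing $u$ or $f_w$, and so belongs to the first batch.

The third consists of the pairs $\{u,v\}\subseteq\Lambda$ that are not $Y$-pairs. For $x\in\Lambda$, let $N(x)$ be the set of $y\in N$ such that $\{x,y\}$ is a $Y$-pair. Let $J$ consist of
\[
\{u'\}\cup N(u)\cup(\Lambda\setminus\{u,v\})
\]
together with $k-6h+2$ elements of $D\setminus\Lambda$. Then $\langle J\rangle\in\Omega$, and the only pure pair inside $\Lambda$ that moves it is $\{u,v\}$. A mixed $Y$-pair $\{x,y\}$, with $y\in N(x)$, can move it only if $x\in\{u,v\}$ and $y'\in N(u)$. But $y\in N(x)$ and $y'\in N(u)$ imply that $\{u,x\}$ is a $Y$-pair, which is impossible for $x\in\{u,v\}$.
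\end{proof}

\subsection{Imposing equations by subspaces}
Write elements of $Y$ as $(g,\tilde g)$. Call a function on $Y$ \emph{admissible} if it has the form
\[
\mu(g,\tilde g)=\phi_1(gv_1)+\phi_2(\tilde g^{\pm1}v_2),\qquad v_i\in M_i,\quad \phi_i\in M_i^*.
\]

\begin{lem}\label{l:adm}
Let $Y_1<Y_0\le Y$. If an admissible function $\mu$ vanishes on $Y_1$ but not on $Y_0$, then some member of $\Omega$ is fixed by $Y_1$ but not by $Y_0$.
\end{lem}

\begin{proof}
If the exponent in $\mu$ is $+1$, put $u=v_1+v_2$ and $v=\phi_1+\phi_2$. If it is $-1$, put $u=v_1+\phi_2$ and $v=\phi_1+v_2$. Then $\mu(y)=(yu,v)$ for all $y\in Y$.

Each of $u$ and $v$ lies in a $Y$-invariant totally singular subspace. The $Y_1$-submodules that they generate are perpendicular, since $\mu$ vanishes on $Y_1$. So the sum $L$ of these submodules is totally singular. It lies in the non-degenerate space $M_1+M_1^*+M_2+M_2^*$, whence $\dim L\le8h-2<k$.

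As $k<w$, the number of totally singular $k$-spaces containing $L$ is the index of a parabolic subgroup of the classical group on $L^\perp/L$, and is therefore odd. So the $2$-group $Y_1$ fixes one such space $U$. Any $y\in Y$ that fixes $U$ has $\mu(y)=(yu,v)=0$, and so $Y_0$ does not fix $U$.
\end{proof}

\subsection{A long chain in $Y$}
By Lemmas~\ref{l:descend} and \ref{l:adm}, it remains to find a suitable strictly decreasing chain of subgroups of $Y$. Each step must impose the vanishing of an admissible function, and the length must exceed the number of $Y$-pairs by $h^2$. There are two $Y$-pairs for each position.

Call $(a,b,c)\in A\times B\times C$ a \emph{triangle} if $b=a+c$. Its positions are $(a,b)$, $(b,c)$ and $(a,c)$. There are $h^2$ triangles, and no two share a position. For each position $(x,y)$ that lies in no triangle, impose $g_{xy}=0$ and then $\tilde g_{xy}=0$. Such positions lie in $A\times B$ or $B\times C$, so these equations define subgroups. They contribute two steps per position.

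Now treat the triangles in order of non-increasing $|a-c|$. (This ordering is modelled on Strassen's degeneration of the matrix multiplication tensor \cite{Str}.) When we reach $(a,b,c)$, the current subgroup will be $R_0\times R_0$, where $R_0$ consists of the matrices in $R$ whose off-diagonal entries are supported on the untreated triangles. For $\beta\in B\setminus\{b\}$ we have
\[
\max(|2a-\beta|,|\beta-2c|)=|a-c|+|\beta-b|>|a-c|.
\]
So one of the positions $(a,\beta)$ and $(\beta,c)$ lies in no triangle or in an earlier one, and the corresponding entry vanishes on $R_0$. It follows that taking the submatrix indexed by $a,b,c$ is a homomorphism from $R_0$ onto the group $\Delta$ of upper unitriangular $3\times3$ matrices. In particular $(\tilde g^{-1})_{ac}=\tilde g_{ac}+\tilde g_{ab}\tilde g_{bc}$ for $\tilde g\in R_0$.

Impose, in order, the following seven equations, each of which is given by an admissible function:
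\begin{gather*}
g_{ab}=\tilde g_{ab},\qquad g_{bc}=\tilde g_{ab},\qquad g_{ab}=\tilde g_{bc},\qquad g_{ac}=\tilde g_{ac},\\
g_{ab}+g_{ac}=(\tilde g^{-1})_{ac},\qquad g_{ab}=0,\qquad g_{ac}=0 .
\end{gather*}
After the first four, the two submatrices are equal, and $g_{ab}=g_{bc}=t$, say. The fifth then reads $t=t^2$. So the equations define successive subgroups of $\Delta\times\Delta$, of orders
\[
q^5,\quad q^4,\quad q^3,\quad q^2,\quad 2q,\quad q,\quad 1.
\]
Since $q\ge4$, their preimages in $R_0\times R_0$ give seven strict steps. The last preimage has the form required for the next triangle.

Thus each triangle accounts for six $Y$-pairs and contributes seven steps. This proves Proposition~\ref{p:two}, and with it Theorem~\ref{t:two}. \qed

\end{document}
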